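\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\LP}{\mathcal{L}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Perm}{\mathcal{P}erm}
\newcommand{\set}[1]{\{\,#1\,\}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\sub}{\sqsubseteq}
\newcommand{\ea}{\mathsf{a}}
\newcommand{\eb}{\mathsf{b}}
\newcommand{\ep}{\mathsf{p}}
\newcommand{\er}{\mathsf{r}}
\newcommand{\es}{\mathsf{s}}
\newcommand{\et}{\mathsf{t}}

\title{Equational Theories of Multinomial Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Santocanale used the equations $SD_{k}(\land)$ to distinguish
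  multinomial lattices of different dimensions. We determine all the
  inclusions between the equational theories of these lattices. For a
  vector $v=(v_{1},\ldots,v_{n})$ of positive integers, let $\bar v$
  be the word $\min(v_{2},2)\cdots\min(v_{n-1},2)$. We prove that
  \emph{$\LP(u)$ satisfies every equation of $\LP(v)$ if and only if
    $\bar u$ or its reversal can be obtained from $\bar v$ by erasing
    letters and by the substitutions $2\to 1$ and $11\to 2$}.

  We also find, for every quotient of a multinomial lattice, exactly
  which equations $SD_{k}(\land)$ it satisfies. Finally, we show that
  the equations common to all multinomial lattices, which are those
  common to all permutohedra, have no basis in finitely many
  variables.
\end{abstract}

\section*{Introduction}

The multinomial lattice $\LP(v)$ of Bennett and Birkhoff \cite{bb}
consists of the words in which each letter $a_{i}$ occurs $v_{i}$
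times. One moves up by replacing a factor $a_{i}a_{j}$, $i<j$, with
$a_{j}a_{i}$. Throughout this paper $v=(v_{1},\ldots,v_{n})$ has
positive entries and its \emph{dimension} $n$ is at least $2$. When
all the entries are $1$ we obtain the permutohedron $\Perm(n)$, that
is, the weak order on the symmetric group.

Santocanale \cite{san} proved that in dimension $n$ the equation
$SD_{k}(\land)$ of \cite[\S 4.2]{jipsen} holds precisely for
$k\geq n-1$. The equational theory of $\LP(v)$ therefore determines
its dimension. Santocanale and Wehrung later studied the sublattices
of permutohedra by means of Reading's Cambrian lattices
\cite{reading,sw13}. They proved in \cite{sw18} that the theory common
to all permutohedra is decidable and nontrivial, leaving open whether
it is finitely based. Gouveia and Santocanale \cite{gs} embedded all
the multinomial lattices of a given dimension into one lattice of
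continuous paths.

We determine exactly how much of $v$ is recorded by equations. Put
\[
  \bar v=\min(v_{2},2)\cdots\min(v_{n-1},2)\in\{1,2\}^{n-2}.
\]
For words $w=w_{1}\cdots w_{k}$ and $w'$ of positive integers, write
$w\preceq w'$ if $w'$ has $k$ disjoint factors whose sums, read from
left to right, are at least $w_{1},\ldots,w_{k}$. On words over
$\{1,2\}$ this is the order described in the abstract. Our main result
is Theorem~\ref{thm:main}: \emph{$\LP(u)$ belongs to the variety
  generated by $\LP(v)$ if and only if $\bar u\preceq\bar v$ or
  $\bar u^{\mathrm{rev}}\preceq\bar v$, and for each $u$ a single
  equation tests this condition for all $v$}. Thus $\bar v$, up to
reversal, is a complete invariant of the equational theory, and the
number of theories in dimension $n$ grows exponentially with $n$. For
instance, $\LP(1,1,2,1,1)$ and $\LP(1,2,1,1,1)$ have the same
dimension and the same size, but incomparable theories.

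Two further results complete the picture. Theorem~\ref{thm:sd} extends
the theorem of \cite{san} to arbitrary congruences $\theta$:
\emph{$\LP(v)/\theta$ satisfies $SD_{k}(\land)$ if and only if
  $\theta$ collapses every cover of depth at least $k$}, where the
depth is read directly from the two words of the cover.
Theorem~\ref{thm:nfb} settles the finite basis question: \emph{the
  variety generated by all multinomial lattices, equivalently by all
  permutohedra, cannot be defined by equations in finitely many
  variables}. It follows that a class of multinomial lattices has a
finitely based theory exactly when its dimensions are bounded.

The translation of equations into tiling problems on coloured chains,
which we recall in Section~\ref{sec:background}, is due to Santocanale
and Wehrung \cite{sw13,sw18}. The use of the lattice $\mathsf{B}(3,2)$
as an obstruction in Section~\ref{sec:nfb} also comes from
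\cite{sw18}. Our two main additions are an argument which forces the
tiles to appear in a prescribed order, and a construction which hides
the obstruction from all sublattices with few generators.

\section{Notation and Background}
\label{sec:background}

\subsection{Words as sets of pairs}

Let $E$ be a finite chain. By a \emph{pair} we always mean $(a,b)$
with $a<b$. A \emph{tiling} of $(a,b)$ is a sequence
$a=c_{0}<\dots<c_{r}=b$. Its \emph{tiles} are the pairs
$(c_{i},c_{i+1})$ and its \emph{cut points} are
$c_{1},\ldots,c_{r-1}$. The \emph{runs} of a set of tiles are the
pairs obtained by merging its maximal sequences of consecutive tiles.

The permutohedron on $E$ is the lattice of transitive sets of pairs
with transitive complement. A pair belongs to $x\vee y$ iff it can be
tiled by members of $x\cup y$. It lies outside $x\land y$ iff it can
be tiled by pairs outside $x\cap y$.

Let $E(v)$ be the chain made of consecutive \emph{blocks} of sizes
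$v_{1},\ldots,v_{n}$, where the $k$-th point of the $i$-th block
stands for the $k$-th occurrence of $a_{i}$. A pair is
\emph{admissible} if its ends lie in different blocks. The blocks
strictly between those two are its \emph{inner blocks}, and the word
of their sizes is its \emph{profile}. We identify a word of $\LP(v)$
with the set of pairs $(a,b)$ such that $b$ occurs before $a$. Then
$\LP(v)$ is the ideal of the permutohedron on $E(v)$ formed by the
sets of admissible pairs \cite{bb}.

\subsection{Coloured chains}

A \emph{colouring} of $E$ is a subset $U$. Its points are called
\emph{up} and the other points \emph{down}. We call $(c,d)$ a
\emph{subpair} of $(a,b)$, and write $(c,d)\sub(a,b)$, if
\[
  a\leq c<d\leq b,\qquad c=a\text{ or $c$ is down},\qquad
  d=b\text{ or $d$ is up}.
\]
This is a partial order. Let $\gen{q}$ be the set of subpairs of $q$,
and let $\A(v,U)$ be the set of those transitive sets of admissible
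pairs of $E(v)$ that are closed under subpairs.

\begin{Proposition}
  \label{prop:cambrian}
  $\A(v,U)$ is a sublattice of $\LP(v)$ in which meets are
  intersections. The map $\pi_{U}(x)=\set{q\mid\gen{q}\subseteq x}$ is
  a lattice retraction of $\LP(v)$ onto $\A(v,U)$. These maps together
  embed $\LP(v)$ into $\prod_{U}\A(v,U)$.
\end{Proposition}

For permutohedra this is the subdirect decomposition into Cambrian
lattices, see \cite{reading} and \cite[\S\S 5--6]{sw13}. It restricts
to the ideal $\LP(v)$ because $\pi_{U}(x)\subseteq x$.

We shall repeatedly use the following consequences of the definitions.
\begin{itemize}
\item[(T1)] No subpair of $q$ begins where another one ends, since
  that point would be both up and down. So the only tiling of $q$ by
  subpairs of $q$ is the trivial one. If all its members are
  admissible, then $\gen{q}$ is a join irreducible element of
  $\A(v,U)$, with lower cover
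  $\gen{q}_{\star}=\gen{q}\setminus\{q\}$.
\item[(T2)] Intersecting the tiles of a tiling of $q$ with a subpair
  $q'\sub q$ gives a tiling of $q'$ by subpairs of the original tiles.
\item[(T3)] In a tiling of $(a,b)$, let $(c,d)$ be the first tile such
  that $d=b$ or $d$ is down. We call it the \emph{peak}. Its
  \emph{flanks}, namely $(a,c)$ if $a<c$ and $(d,b)$ if $d<b$, are
  proper subpairs of $(a,b)$.
\item[(T4)] A \emph{valley}, that is, a pair $(c,d)$ with $c$ down and
  $d$ up, is a subpair of every pair $(a,b)$ with $a\leq c<d\leq b$.
\end{itemize}
Reversing the chain and exchanging the colours preserves tilings and
subpairs. We call this the \emph{mirror symmetry}. Reversing the chain
also shows that $\LP(v)\cong\LP(v^{\mathrm{rev}})$.

\subsection{Measures and witnesses}

A finite lattice $K$ is \emph{bounded} if it is the image of a
finitely generated free lattice under a homomorphism whose fibres all
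have a least and a greatest element \cite{mck72}. Permutohedra are
bounded \cite{caspard}, and sublattices of finite bounded lattices are
bounded \cite[Ch.~II]{freese}. Hence every $\A(v,U)$ is bounded. The
following notions are a version of the polarized measures and scores
of \cite{sw13,sw18}.

\begin{Definition}
  A \emph{measure} on a coloured chain is a map $\mu$ from its pairs
  to a finite lattice $K$ such that
  \[
    \mu(a,c)\leq\mu(a,b)\vee\mu(b,c)\ \text{ for }a<b<c,
    \qquad
    \mu(I)\leq\mu(I')\ \text{ for }I\sub I'.
  \]
  A \emph{model} of $K$ in $\LP(v)$ consists of a colouring $U$ of
  $E(v)$, a measure $\mu$ with values in $K$, and a map
  $\beta:K\to\A(v,U)$ preserving binary joins, such that
  $I\in\beta(x)$ implies $\mu(I)\leq x$. A \emph{witness} of a join
  irreducible element $p$ is a pair $I\in\beta(p)$ with $\mu(I)=p$.
\end{Definition}

In a model, if $x\leq x_{1}\vee\dots\vee x_{k}$, then every member of
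$\beta(x)$ can be tiled by members of
$\beta(x_{1})\cup\dots\cup\beta(x_{k})$. The equation of the next
Lemma is constructed as McKenzie's splitting equations are
\cite{mck72}.

\begin{Lemma}
  \label{lemma:equation}
  Let $p$ be a join irreducible element of a finite bounded lattice
  $K$. There is an equation $\varepsilon(K,p)$, failing in $K$, with
  the following property: if it fails in $\LP(v)$, then $p$ has a
  witness in some model of $K$ in $\LP(v)$.
\end{Lemma}
\begin{proof}
  Let $f:\mathbf{F}\to K$ be a surjective homomorphism from a finitely
  generated free lattice, such that each $x\in K$ has a least preimage
  $\ell(x)$ and a greatest preimage $r(x)$. Let $\varepsilon(K,p)$ be
  $\ell(p)\leq r(p_{\star})$. It fails in $K$ under $f$.

  If it fails in $\LP(v)$, then Proposition~\ref{prop:cambrian} gives
  a homomorphism $g:\mathbf{F}\to\A(v,U)$ and a pair
  $X\in g(\ell(p))\setminus g(r(p_{\star}))$. For each pair $I$, the
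  set $\set{f(t)\mid I\in g(t)}$ is closed under binary meets. Let
  $\mu(I)$ be its least element, or the top of $K$ if it is empty.
  Since each $g(t)$ is transitive and closed under subpairs, $\mu$ is
  a measure. Together with $\beta=g\circ\ell$ it forms a model.
  Finally, $\mu(X)=f(t)\leq p$ for some $t$ with $X\in g(t)$. If
  $f(t)\leq p_{\star}$, then $t\leq r(p_{\star})$ and
  $X\in g(r(p_{\star}))$, a contradiction. So $X$ is a witness of $p$.
\end{proof}

\section{Semidistributivity of the Quotients of $\LP(v)$}

Define terms by $y_{0}=y$, $z_{0}=z$, and
\[
  y_{k+1}=y\vee(x\land z_{k}),\qquad z_{k+1}=z\vee(x\land y_{k}).
\]
Both sequences increase and stay below $y\vee z$. The equation
$SD_{k}(\land)$ is $x\land y_{k}=x\land(y\vee z)$, and $SD_{k}(\vee)$
is its dual.

\begin{Definition}
  Consider a cover $w\,a_{i}a_{j}\,w'\prec w\,a_{j}a_{i}\,w'$ of
  $\LP(v)$. Count the distinct letters $a_{l}$, $i<l<j$, that occur in
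  $w$, and those that occur in $w'$. The larger of the two numbers is
  the \emph{depth} of the cover.
\end{Definition}

Given a cover $s\prec t$ as above, let $q$ be the pair of exchanged
occurrences and let $U$ be the set of occurrences in $w$. Then
$\gen{q}\subseteq t$ and $s=t\setminus\{q\}$, whence
$\gen{q}\vee s=t$ and $\gen{q}\land s=\gen{q}_{\star}$. So a
congruence collapses $s\prec t$ iff it collapses
$\gen{q}_{\star}\prec\gen{q}$. The depth $h$ is the largest number of
inner blocks of $q$ that meet one and the same colour. In the next two
Lemmas $q=(a,b)$, $U$ and $h$ have this meaning.

\begin{Lemma}
  \label{lemma:upper}
  If $x,y,z\in\LP(v)$ and $\gen{q}\leq x\land(y\vee z)$, then
  $\gen{q}\leq y_{h+1}$.
\end{Lemma}
\begin{proof}
  After applying $\pi_{U}$, we may assume that $x,y,z\in\A(v,U)$. Tile
  $q$ by members of $y\cup z$. Order the tiles by putting the left
  tile below the right one at an up cut point, and above it at a down
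  cut point. A saturated chain of tiles passes through cut points of a
  single colour, and the cut points lie in distinct inner blocks.
  Hence every tile has height at most $h$, where minimal tiles have
  height $0$. The runs of a lower set of tiles are subpairs of $q$, so
  they belong to $x$.

  Let $R_{l}$ be the set of tiles of height less than $l$. We show by
  induction that its runs belong to $y_{l}\cap z_{l}$. This is vacuous
  for $l=0$. Assume it for $l$, and add to $R_{l}$ the tiles of height
  $l$ that belong to $y$. The result is a lower set whose runs belong
  to $x\land y_{l}$. The other tiles of height $l$ belong to $z$, so
  the runs of $R_{l+1}$ belong to $z_{l+1}$. By symmetry they belong
  to $y_{l+1}$. The only run of $R_{h+1}$ is $q$.
\end{proof}

\begin{Lemma}
  \label{lemma:lower}
  For $x=\gen{q}$ there are $y,z\in\LP(v)$ such that $x\leq y\vee z$
  and $x\land y_{h}\leq\gen{q}_{\star}$.
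\end{Lemma}
\begin{proof}
  By mirror symmetry, assume that exactly $h$ inner blocks contain up
  points. Let $c_{1}<\dots<c_{h}$ be the last up points of these
  blocks, and put $c_{0}=a$, $c_{h+1}=b$. A subpair of
  $(c_{i},c_{i+1})$ either is a subpair of $q$, or goes from $c_{i}$,
  $i\geq 1$, to an up point or to $b$. In both cases it is admissible.
  Let $y$ and $z$ be the joins of the $\gen{(c_{i},c_{i+1})}$ for odd
  and for even $i$, respectively. Then $x\leq y\vee z$.

  In the sublattice generated by $x,y,z$, every pair lies within
  $[a,b]$ and ends at $b$ or at an up point. A cut point of a tiling
  by such pairs is therefore an up point of an inner block. It is the
  last up point of that block, since otherwise the next tile would
  have an inadmissible subpair. So restriction to
  $\{c_{0},\ldots,c_{h+1}\}$ is a homomorphism on this sublattice.

  The restriction of $x$ consists of the pairs $(c_{0},c_{i})$, and
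  those of $y$ and $z$ of alternate pairs $(c_{i},c_{i+1})$. This is
  the triple used in \cite{san}. By induction on $l\leq h$, the
  restrictions of $y_{l}$ and $z_{l}$ arise from those of $y$ and $z$
  by adding the pairs $(c_{0},c_{i})$, with $i\leq l$ for one of them
  and $i\leq l+1$ for the other. After exchanging $y$ and $z$ if
  necessary, $q\notin y_{h}$.
\end{proof}

\begin{Theorem}
  \label{thm:sd}
  For a congruence $\theta$ of $\LP(v)$ and $k\geq 0$, the following
  are equivalent:
  \begin{enumerate}
  \item $\LP(v)/\theta$ satisfies $SD_{k}(\land)$,
  \item $\LP(v)/\theta$ satisfies $SD_{k}(\vee)$,
  \item $\theta$ collapses every cover of depth at least $k$.
  \end{enumerate}
\end{Theorem}
\begin{proof}
  Lemma~\ref{lemma:lower} shows that (1) implies (3), since
  $y_{k}\leq y_{h}$ for $k\leq h$. Conversely, let
  $x\land y_{k}\leq s\prec t\leq x\land(y\vee z)$. The element
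  $\gen{q}$ attached to $s\prec t$ is below $x\land(y\vee z)$ and not
  below $y_{k}$. By Lemma~\ref{lemma:upper} this cover has depth at
  least $k$. So (3) implies that $\theta$ collapses the whole
  interval, which is (1). Finally, reading words backwards is a dual
  automorphism of $\LP(v)$ which preserves the depth of covers. Hence
  (2) is also equivalent to (3).
\end{proof}

The largest depth in dimension $n$ is $n-2$. When $\theta$ is the
identity we therefore recover the main result of \cite{san}.

\section{Inclusions between Equational Theories}

\subsection{Embeddings}

\begin{Lemma}
  \label{lemma:embed}
  If $w\preceq\bar v$, then $\LP(1,w,1)$ embeds into $\LP(v)$.
\end{Lemma}
\begin{proof}
  We can split $v$ into consecutive factors whose sums are at least
  the corresponding entries of $(1,w,1)$. This gives a monotone
  surjection $\rho:E(v)\to E(1,w,1)$ that sends each block into a
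  block. The map
  \[
    x\mapsto\set{(a,b)\mid(\rho a,\rho b)\in x}
  \]
  is an order embedding of $\LP(1,w,1)$ into $\LP(v)$. Every tiling of
  a pair $(\rho a,\rho b)$ lifts to a tiling of $(a,b)$. By the
  description of joins and meets in terms of tilings, the map
  preserves both.
\end{proof}

\begin{Proposition}
  \label{prop:sufficient}
  If $\bar u\preceq\bar v$, then $\LP(u)$ embeds into a finite power
  of $\LP(v)$.
\end{Proposition}
\begin{proof}
  By Proposition~\ref{prop:cambrian}, it suffices to separate two
  distinct elements of a lattice $\A(u,U)$ by a homomorphism into
  $\LP(v)$. Let $(a,b)$ belong to just one of them. Call a point a
  \emph{pivot} if, within its block, all the earlier points are up and
  all the later points are down. A block has at most two pivots, since
  the middle one of three would have both colours.

  Let $E'$ consist of $a$, $b$, and the pivots of the inner blocks of
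  $(a,b)$. With the induced blocks, $E'$ is a chain $E(1,w,1)$, where
  $w$ arises from $\bar u$ by lowering and erasing letters. Hence
  $w\preceq\bar v$. Restriction to $E'$ maps $\A(u,U)$ into
  $\A((1,w,1),U\cap E')$, preserves meets, and separates the two
  elements.

  It also preserves joins. Indeed, tile a pair of $E'$ by members of
  $x\cup y$, where $x,y\in\A(u,U)$. Each cut point lies in an inner
  block of $(a,b)$. It is a pivot, since otherwise one of the two
  adjacent tiles would have an inadmissible subpair. So the tiling
  lies in $E'$. We conclude by Lemma~\ref{lemma:embed}.
\end{proof}

\subsection{Aligning witnesses}

We turn to the converse. Colour the chain $F=E(1,\bar u,1)$ by letting
the set $U_{0}$ of up points consist of the first point of each block.
Put
\[
  K=\A((1,\bar u,1),U_{0}).
\]
By Lemma~\ref{lemma:embed}, $K$ embeds into $\LP(u)$. An inadmissible
pair of $F$ goes from an up point to a down point, so it is a subpair
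of no other pair. Thus $\gen{q}$ is a join irreducible element of $K$
for every admissible $q$.

In this subsection we fix a model of $K$ in $\LP(v)$. We write
$\beta(q)$ for $\beta(\gen{q})$ and speak of witnesses of $q$. The
letters $e,i,j$ denote points of $F$, while $a,b,c,d$ denote points of
$E(v)$. The measure of a pair of $E(v)$ is now a set of pairs of $F$.
If $Y$ is tiled and $q\in\mu(Y)$, then $q$ can be tiled by pairs taken
from the measures of the tiles of $Y$.

\begin{Definition}
  Let $q=(i,j)$ be admissible. A pair $I$ is \emph{$q$-null} if no
  member of $\mu(I)$ lies within $[i,j]$. A pair $Y$ is a \emph{weak
    witness} of $q$ if $q\in\mu(Y)$ and $Y$ has a tiling in which
  every tile is $q$-null or belongs to $\beta(q)$.
\end{Definition}

\begin{Lemma}
  \label{lemma:tiles}
  \begin{enumerate}
  \item Every weak witness of $q$ contains a witness of $q$.
  \item Let $q$ be tiled by two admissible pairs $q',q''$. Every
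    witness of $q$ has a tiling by members of
    $\beta(q')\cup\beta(q'')$, and every such tiling includes a
    witness of $q'$ and a witness of $q''$.
  \end{enumerate}
\end{Lemma}
\begin{proof}
  In (1), the measures of the tiles provide a tiling of $q$. Null
  tiles contribute nothing to it, so it is a tiling by subpairs of
  $q$. By (T1) it is trivial, and $q\in\mu(T)$ for a tile
  $T\in\beta(q)$. In (2), the tiling exists because
  $\gen{q}\leq\gen{q'}\vee\gen{q''}$. The measures of its tiles
  provide a tiling of $q$ by subpairs of $q'$ and of $q''$. By (T1)
  these are $q'$ and $q''$ themselves.
\end{proof}

A sequence of blocks of size $2$ can be handled by counting. We write
$2^{k}$ for the word made of $k$ letters $2$.

\begin{Lemma}
  \label{lemma:count}
  If $q$ has profile $2^{k}$, then the profile $w$ of any witness of
  $q$ satisfies $2^{k}\preceq w$.
\end{Lemma}
\begin{proof}
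  We use induction on $k$, the case $k=0$ being trivial. Let $k\geq1$,
  let $(a,b)$ be a witness of $q=(i,j)$, and suppose that
  $2^{k}\not\preceq w$. Consider the two pairs $(e,j)$ with $e$ in the
  first inner block of $q$, and the two pairs $(i,e)$ with $e$ in the
  last one. Each of them has profile $2^{k-1}$. By
  Lemma~\ref{lemma:tiles}, each has a witness $(c,d)$ which is a tile
  of a tiling of $(a,b)$ by admissible pairs.

  By induction, the profile of $(c,d)$ is above $2^{k-1}$. If
  $c\neq a$, then $c$ lies in an inner block of $(a,b)$. The inner
  blocks up to and including that one have total size $1$, since
  otherwise $2^{k}\preceq w$. So there are at most two possibilities
  for $c$, counting $a$, and likewise at most two for $d$, counting
  $b$. This leaves at most three pairs other than $(a,b)$. But the
  four witnesses and $(a,b)$ have five different measures, a
  contradiction.
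\end{proof}

The blocks of size $1$ require more care, because the witnesses given
by Lemma~\ref{lemma:tiles} may occur in either order.

\begin{Lemma}
  \label{lemma:split}
  Let $i<e<j$ lie in blocks of size $1$, and let $Y=(a,b)$ be a weak
  witness of $q=(i,j)$. Then $Y$ contains a witness $(c,d)$ of $(e,j)$
  for which one of the following holds:
  \begin{itemize}
  \item[\textup{(L)}] $a<c$, $c$ is up, and $(a,c)$ is a weak witness
    of $(i,e)$,
  \item[\textup{(R)}] $d<b$, $d$ is down, and $(d,b)$ is a weak
    witness of $(i,e)$.
  \end{itemize}
\end{Lemma}
\begin{proof}
  By (T2), every $Z\sub Y$ is tiled by $q$-null pairs and members of
  $\beta(q)$. This has two consequences. First, every member of
  $\mu(Z)$ within $[i,j]$ is a subpair of $q$. Second, $Z$ can be
  tiled by $q$-null pairs and members of $\beta(i,e)\cup\beta(e,j)$.
  In particular $Z$ is a weak witness of $(i,e)$ as soon as
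  $(i,e)\in\mu(Z)$.

  Choose a minimal $Z\sub Y$ with $q\in\mu(Z)$, take a tiling of $Z$
  of the second kind, and let $T=(c,d)$ be its peak. Then $q$ is tiled
  by pairs taken from the measures of $T$ and of its flanks. By
  minimality, the flanks contribute only proper subpairs of $q$. The
  peak contributes either subpairs of $(e,j)$, or subpairs of $(i,e)$;
  the latter are proper subpairs of $q$ because $e$ is up.

  None of these pairs is $q$. Each of them begins at $i$, at $e$, or
  at a down point, and ends at $j$ or at an up point. The only
  possible cut point is thus $e$, and the tiling of $q$ is
  $(i,e),(e,j)$. Since $(e,j)$ is not a subpair of $q$, the peak $T$
  is a witness of $(e,j)$. Then $(i,e)$ comes from a flank. If it
  comes from the left flank $(a',c)$, then $c$ is up and
  $(a',c)\sub(a,c)\sub Y$, which gives (L). The right flank gives (R).
\end{proof}

Let $e_{0}<e_{1}<\dots<e_{m+1}$ be the points of $F$ that lie in
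blocks of size $1$, and let $p=(e_{0},e_{m+1})$ be the pair joining
the two ends of $F$.

\begin{Proposition}
  \label{prop:align}
  If $p$ has a witness, then the pairs $(e_{k},e_{k+1})$,
  $0\leq k\leq m$, have witnesses $W_{k}$ such that, up to mirror
  symmetry, each $W_{k}$ with $k<m$ ends no later than $W_{k+1}$
  begins.
\end{Proposition}
\begin{proof}
  The case $m=0$ is trivial and the case $m=1$ follows from
  Lemma~\ref{lemma:tiles}. Let $m\geq 2$ and let $X$ be a witness of
  $p$. Since $e_{1}$ is up, no member of $\mu(X)=\gen{p}$ begins at
  $e_{1}$. Hence
  \begin{equation}
    \label{eq:pure}
    \text{if $Z\sub X$, then no member of $\mu(Z)$ begins at $e_{1}$.}
  \end{equation}

  Put $q'=(e_{0},e_{1})$ and $q''=(e_{1},e_{m+1})$, and tile $X$ by
  members of $\beta(q')\cup\beta(q'')$. Consider the runs of the set
  of tiles that are not witnesses of $q'$. Their measures are below
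  $\gen{q'}_{\star}\vee\gen{q''}$, which does not contain $p$, by
  (T1). Now $p$ is tiled by pairs taken from $\gen{q'}$ and from the
  measures of these runs. Each such pair begins at $e_{0}$, at
  $e_{1}$, or at a down point, and ends at $e_{m+1}$ or at an up
  point. So this tiling is $q',q''$, and $q''\in\mu(Y)$ for some run
  $Y=(a,b)$. Thus $Y$ is a weak witness of $q''$. Each end of $Y$ is
  either an end of $X$ or an end of an adjacent witness of $q'$.

  Apply Lemma~\ref{lemma:split} to $Y$ and $e_{1}<e_{m}<e_{m+1}$. By
  mirror symmetry we may assume that (L) holds. We obtain a witness
  $W_{m}=(c_{m},d_{m})$ such that $c_{m}$ is up and $(a,c_{m})$ is a
  weak witness of $(e_{1},e_{m})$. By \eqref{eq:pure}, $(a,c_{m})$ is
  not a subpair of $X$. So $a$ is not the left end of $X$, and a
  witness $W_{0}$ of $q'$ ends at $a$.

  For $k=m-1,\ldots,2$ in turn, apply Lemma~\ref{lemma:split} to
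  $(a,c_{k+1})$ and $e_{1}<e_{k}<e_{k+1}$, obtaining
  $W_{k}=(c_{k},d_{k})$. In case (R), the pair $(d_{k},c_{k+1})$ would
  be a valley whose measure contains $(e_{1},e_{k})$, contrary to (T4)
  and \eqref{eq:pure}. So (L) holds at each step: $c_{k}$ is up and
  $(a,c_{k})$ is a weak witness of $(e_{1},e_{k})$. Finally,
  $(a,c_{2})$ contains a witness $W_{1}$ of $(e_{1},e_{2})$, by
  Lemma~\ref{lemma:tiles}.
\end{proof}

\subsection{The classification}

With $K$ and $p$ as above, let $\varepsilon_{u}$ be the equation
$\varepsilon(K,\gen{p})$ of Lemma~\ref{lemma:equation}.

\begin{Theorem}
  \label{thm:main}
  For all $u$ and $v$, the following are equivalent:
  \begin{enumerate}
  \item $\bar u\preceq\bar v$ or
    $\bar u^{\mathrm{rev}}\preceq\bar v$,
  \item $\LP(u)$ embeds into a finite power of $\LP(v)$,
  \item $\LP(u)$ satisfies every equation that holds in $\LP(v)$,
  \item $\varepsilon_{u}$ fails in $\LP(v)$.
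  \end{enumerate}
\end{Theorem}
\begin{proof}
  Proposition~\ref{prop:sufficient} and the isomorphism
  $\LP(u)\cong\LP(u^{\mathrm{rev}})$ show that (1) implies (2).
  Clearly (2) implies (3). As $\varepsilon_{u}$ fails in $K$, which
  embeds into $\LP(u)$, (3) implies (4).

  Assume (4). Then $p$ has a witness in a model of $K$ in $\LP(v)$.
  After reversing $v$ if necessary, Proposition~\ref{prop:align} gives
  witnesses $W_{0},\ldots,W_{m}$ placed from left to right. Write
  \[
    \bar u=2^{n_{0}}\,1\,2^{n_{1}}\,1\cdots 1\,2^{n_{m}},
  \]
  so that $(e_{k},e_{k+1})$ has profile $2^{n_{k}}$. By
  Lemma~\ref{lemma:count}, the inner blocks of $W_{k}$ provide the
  factors required by $2^{n_{k}}$. For $k<m$, use the block of the
  right end of $W_{k}$ for the following letter $1$. Since the $W_{k}$
  are admissible, all these blocks are distinct, occur in the required
  order, and differ from the first and last blocks of $E(v)$. Hence
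  $\bar u\preceq v_{2}\cdots v_{n-1}$. The letters of $\bar u$ are at
  most $2$, so $\bar u\preceq\bar v$.
\end{proof}

\begin{Corollary}
  \label{cor:equal}
  $\LP(u)$ and $\LP(v)$ have the same equational theory iff $\bar u$
  equals $\bar v$ or its reversal. In dimension $n$ there are exactly
  $\frac12\bigl(2^{n-2}+2^{\lceil n/2\rceil-1}\bigr)$ such theories.
\end{Corollary}
\begin{proof}
  If $w\preceq w'$, then $w$ is no longer than $w'$. For words of
  equal length, $\preceq$ is the letterwise order. This gives the
  first claim. The formula counts the binary words of length $n-2$ up
  to reversal.
\end{proof}

\begin{Corollary}
  $\LP(u)$ belongs to the variety generated by $\Perm(N)$, $N\geq 2$,
  iff $N-2$ is at least the sum of the letters of $\bar u$.
\end{Corollary}

\section{Equations Valid in Every Dimension}
\label{sec:nfb}

Let $\mathbf{P}$ be the variety generated by all multinomial lattices.
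It is also generated by the permutohedra, since each $\LP(v)$ is an
ideal of one of them. For every $n\geq 3$ we construct a finite
lattice outside $\mathbf{P}$ whose $(n-2)$-generated sublattices all
belong to $\mathbf{P}$.

\subsection{The lattices $K_{n}$}

Let $J$ be the poset with elements
\[
  \ea_{1},\ea_{2},\ea_{3},\ \eb_{1},\eb_{2},\ \er_{0},\
  \et_{1},\er_{1},\ \ldots,\ \et_{n},\er_{n},\ \es,\ep,
\]
whose order is generated by
\[
  \ea_{1},\ea_{2},\ea_{3}<\er_{0}<\er_{1}<\dots<\er_{n},\qquad
  \er_{i-2}<\et_{i}\ \ (2\leq i\leq n),\qquad \es<\ep.
\]
Let $K_{n}$ be the lattice of lower sets of $J$ that are closed under
the rules
\begin{align*}
  \{\ea_{1},\ea_{2},\ea_{3},\eb_{j}\}&\Rightarrow\er_{0}\quad(j=1,2),
  & \{\es,\er_{n}\}&\Rightarrow\ep,\\
  \{\er_{i-1},\et_{i}\}&\Rightarrow\er_{i}\quad(1\leq i\leq n),
  & \{\es,\et_{n}\}&\Rightarrow\ep.
\end{align*}
Applying a rule to a lower set gives a lower set. So $x\vee y$ is
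obtained from $x\cup y$ just by applying rules. We identify each
$j\in J$ with the lower set it generates. This is a join irreducible
element of $K_{n}$, and its lower cover $j_{\star}$ is obtained by
removing $j$. The closed lower sets of the first six elements form the
lattice $\mathsf{B}(3,2)$ of \cite{sw13}.

\begin{Lemma}
  The lattice $K_{n}$ is bounded.
\end{Lemma}
\begin{proof}
  Introduce the elements of $J$ one at a time in the order listed,
  each with the rules of which it is the conclusion. Introducing $j$
  doubles the set of those $x$ that contain $j_{\star}$ and to which
  no rule for $j$ applies. The latter condition says that $x$ omits
  $\eb_{1},\eb_{2}$ if $j=\er_{0}$, omits $\et_{i}$ if $j=\er_{i}$
  with $i\geq1$, and omits $\er_{n},\et_{n}$ if $j=\ep$. Otherwise it
  is vacuous. In each case the doubled set is an interval. By Day's
  theorem \cite{day}, a lattice obtained from the one element lattice
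  by finitely many doublings of intervals is bounded.
\end{proof}

\begin{Proposition}
  \label{prop:outside}
  The equation $\varepsilon(K_{n},\ep)$ holds in every multinomial
  lattice. Hence $K_{n}\notin\mathbf{P}$.
\end{Proposition}
\begin{proof}
  Otherwise $\ep$ has a witness $X$ in some model of $K_{n}$. Tile $X$
  by members of $\beta(\es)\cup\beta(\er_{n})$. Since
  $\ep\not\leq\es\vee(\er_{n})_{\star}$, one tile is a witness of
  $\er_{n}$. Likewise, $\er_{i}\leq\er_{i-1}\vee\et_{i}$ and
  $\er_{i}\not\leq(\er_{i-1})_{\star}\vee\et_{i}$, so every witness of
  $\er_{i}$ contains a witness of $\er_{i-1}$. Thus $X$ contains a
  witness $Q$ of $\er_{0}$. As $\ep\land\er_{0}=\emptyset$, (T4) shows
  that
  \begin{equation}
    \label{eq:valleys}
    \text{every valley within $Q$ has measure $\emptyset$.}
  \end{equation}

  For $j=1,2$, a \emph{$j$-tiling} is a tiling in which the measure of
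  each tile is below one of the atoms
  $\ea_{1},\ea_{2},\ea_{3},\eb_{j}$. A pair with tilings of both kinds
  has measure below
  $(\er_{0}\vee\eb_{1})\land(\er_{0}\vee\eb_{2})=\er_{0}$. The pair
  $Q$ has tilings of both kinds. Choose a shortest pair $(a,b)$ within
  $Q$ that has tilings of both kinds and measure $\er_{0}$. By (T2),
  its proper subpairs have measures contained in
  $\{\ea_{1},\ea_{2},\ea_{3}\}$. Moreover,
  \begin{equation}
    \label{eq:nocut}
    \text{no $1$-tiling of $(a,b)$ shares a cut point with a
      $2$-tiling of $(a,b)$,}
  \end{equation}
  since such a point would split $(a,b)$ into two pairs of measure
  below $(\er_{0})_{\star}$.

  Fix a tiling of $(a,b)$ of each kind. The measures of the peak of
  the $1$-tiling and of its flanks have a join above $\er_{0}$. So the
  peak has measure $\eb_{1}$, and the measures of the flanks together
  contain $\ea_{1},\ea_{2},\ea_{3}$. By mirror symmetry, assume that
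  the left flank accounts for at least two of them. Let $c$ be the
  first up point, $a<c<b$, such that $\mu(a,c)$ has at least two
  elements.

  Let $c_{j}$ be the last up cut point of the $j$-tiling strictly
  before $c$, or $a$ if there is none. Let $(c_{j},d)$ be the tile
  that begins there. Either $d\geq c$ and $(c_{j},c)\sub(c_{j},d)$, or
  $(d,c)$ is a valley. In both cases, using \eqref{eq:valleys} in the
  second, we get $\mu(c_{j},c)\leq\mu(c_{j},d)$. So $\mu(c_{j},c)$ has
  at most one element. It follows that $c_{j}\neq a$, and then
  $\mu(a,c_{j})$ has at most one element, by the choice of $c$. Since
  $\mu(a,c)\leq\mu(a,c_{j})\vee\mu(c_{j},c)$, both $\mu(a,c_{j})$ and
  $\mu(c_{j},c)$ are among the atoms $\ea_{1},\ea_{2},\ea_{3}$.

  By \eqref{eq:nocut} we have $c_{1}\neq c_{2}$. Suppose that
  $c_{1}<c_{2}$, the other case being symmetric. Then
  $(c_{1},c_{2})\sub(c_{1},c)$. Hence $(a,c_{1})$, $(c_{1},c_{2})$,
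  and the tiles of the $2$-tiling after $c_{2}$ form a $2$-tiling of
  $(a,b)$. It has $c_{1}$ as a cut point, which contradicts
  \eqref{eq:nocut}.
\end{proof}

\subsection{Sublattices with few generators}

For $1\leq i<n$, let
\[
  S_{i}=\set{x\in K_{n}\mid\et_{i}\in x\text{ implies }\er_{i}\in x}.
\]
No rule has $\et_{i}$ as its conclusion. So $S_{i}$ is a sublattice of
$K_{n}$, and its joins are computed without the rule
$\{\er_{i-1},\et_{i}\}\Rightarrow\er_{i}$.

\begin{Lemma}
  \label{lemma:few}
  Any $n-2$ elements of $K_{n}$ belong to a common $S_{i}$.
\end{Lemma}
\begin{proof}
  If $i<l$ and $x\notin S_{l}$, then $x$ contains $\et_{l}$ and hence
  $\er_{i-1}$. The rule for $\er_{i}$ then gives $x\in S_{i}$. So each
  element lies outside at most one of the $n-1$ sublattices $S_{i}$.
\end{proof}

\begin{Proposition}
  \label{prop:inside}
  Each $S_{i}$ belongs to $\mathbf{P}$.
\end{Proposition}
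\begin{proof}
  Call $J'\subseteq J$ \emph{realizable} if there are a coloured
  chain, a measure $\mu$ on it with values in $K_{n}$, and for each
  $j\in J'$ a nonempty set $T_{j}$ of pairs of measure $j$, subject to
  the following condition. For every rule $C\Rightarrow j$ with
  $j\in J'\setminus\{\er_{i}\}$, we have $C\subseteq J'$, and every
  member of $T_{j}$ can be tiled by members of
  $\bigcup_{k\in C}T_{k}$.

  Given such data, the sets $\alpha(x)=\set{I\mid\mu(I)\leq x}$ belong
  to the sublattice $\A((1,\ldots,1),U)$ of the permutohedron on the
  chain. We claim that, for every term $f$, all
  $x_{1},\ldots,x_{m}\in S_{i}$, and every $j\in J'$,
  \[
    j\in f(x_{1},\ldots,x_{m})
    \quad\text{iff}\quad
    T_{j}\subseteq f(\alpha(x_{1}),\ldots,\alpha(x_{m})).
  \]
  Since $\alpha$ preserves meets,
  $f(\alpha(x_{1}),\ldots,\alpha(x_{m}))\subseteq
  \alpha(f(x_{1},\ldots,x_{m}))$, which gives the implication from
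  right to left. The other implication is proved by induction on $f$.
  Variables are immediate, and meets are intersections on both sides.
  For a join, follow the successive applications of rules. Whenever
  one of them adds an element $j\in J'$, its premises lie in $J'$, and
  the members of $T_{j}$ are obtained by transitivity.

  By the claim, the two sides of an equation of $\mathbf{P}$,
  evaluated in $S_{i}$, contain the same elements of every realizable
  set. It remains to cover $J$ by two realizable sets.

  \smallskip\noindent\emph{The set $J\setminus\{\es,\ep\}$.} Let
  $N=n+3$. Take the chain $d_{N}<\dots<d_{0}<c_{0}<\dots<c_{N}$, with
  the $d_{k}$ down and the $c_{k}$ up. Put
  \begin{align*}
    (M_{0},\ldots,M_{N})&=(\ea_{1},\ \ea_{1}\vee\ea_{2},\
      \ea_{1}\vee\ea_{2}\vee\ea_{3},\ \er_{0},\ldots,\er_{n}),\\
    (\gamma_{1},\ldots,\gamma_{N})
      &=(\ea_{2},\ea_{3},\eb_{1},\et_{1},\ldots,\et_{n}),\\
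    (\delta_{1},\ldots,\delta_{N})
      &=(\ea_{2},\ea_{3},\eb_{2},\et_{1},\ldots,\et_{n}).
  \end{align*}
  Define $\mu(d_{k},c_{l})=M_{\min(k,l)}$ and, for $k<l$,
  \[
    \mu(c_{k},c_{l})=\gamma_{k+1}\vee\dots\vee\gamma_{l},\qquad
    \mu(d_{l},d_{k})=\delta_{k+1}\vee\dots\vee\delta_{l}.
  \]
  Each of these three families of pairs is closed under subpairs, and
  $\mu$ is monotone on each. The triangle inequality follows from
  $M_{l}\leq M_{l-1}\vee\gamma_{l}$ and
  $M_{l}\leq M_{l-1}\vee\delta_{l}$. So $\mu$ is a measure.

  Let $T_{\er_{k}}=\{(d_{k+3},c_{k+3})\}$. For the other $j$, let
  $T_{j}$ be the set of all pairs of measure $j$. Cutting
  $(d_{3},c_{3})$ at $c_{0},c_{1},c_{2}$ gives tiles of measures
  $\ea_{1},\ea_{2},\ea_{3},\eb_{1}$. Cutting it at $d_{2},d_{1},d_{0}$
  gives $\eb_{2},\ea_{3},\ea_{2},\ea_{1}$. For $k\geq 1$, cutting
  $(d_{k+3},c_{k+3})$ at $d_{k+2},c_{k+2}$ gives
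  $\et_{k},\er_{k-1},\et_{k}$. These are the required tilings, and
  they show that every $T_{j}$ is nonempty.

  \smallskip\noindent\emph{The set
    $\{\es,\ep,\er_{i},\ldots,\er_{n},\et_{i+1},\ldots,\et_{n}\}$.}
  Take a chain $o<c_{i-1}<c_{i}<\dots<c_{n}$ of up points, and define
  \begin{align*}
    \mu(o,c_{l})&=\es\quad(l<n),
    &\mu(c_{i-1},c_{l})&=\er_{l}\quad(i\leq l),\\
    \mu(o,c_{n})&=\ep,
    &\mu(c_{k},c_{l})&=\et_{k+1}\vee\dots\vee\et_{l}\quad(i\leq k<l).
  \end{align*}
  This map is monotone in its second argument, and the rules for $\ep$
  and for the $\er_{l}$ give the triangle inequality. So it is a
  measure. Let $T_{j}$ be the set of all pairs of measure $j$, which
  is nonempty. For the rule with conclusion $\er_{l}$, $l>i$, cut
  $(c_{i-1},c_{l})$ at $c_{l-1}$. For the two rules with conclusion
  $\ep$, cut $(o,c_{n})$ at $c_{i-1}$ and at $c_{n-1}$, respectively.
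\end{proof}

\begin{Theorem}
  \label{thm:nfb}
  The variety $\mathbf{P}$ cannot be defined by equations in finitely
  many variables. In particular, the equational theory of all
  permutohedra is not finitely based.
\end{Theorem}
\begin{proof}
  By Lemma~\ref{lemma:few} and Proposition~\ref{prop:inside}, $K_{n}$
  satisfies every equation of $\mathbf{P}$ in at most $n-2$ variables.
  By Proposition~\ref{prop:outside}, $K_{n}\notin\mathbf{P}$.
\end{proof}

\begin{Corollary}
  A class of multinomial lattices has a finitely based equational
  theory iff the dimensions of its members are bounded.
\end{Corollary}
\begin{proof}
  If the dimensions are bounded, then by Corollary~\ref{cor:equal} the
  class has the theory of a single finite product of its members. The
  theory of a finite lattice is finitely based \cite{mck70}. If the
  dimensions are unbounded, then the class generates $\mathbf{P}$, by
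  Theorem~\ref{thm:main}: indeed $\bar u\preceq\bar v$ whenever
  $\bar v$ is at least twice as long as $\bar u$. Now apply
  Theorem~\ref{thm:nfb}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bb}
M.~K. Bennett and G.~Birkhoff.
Two families of Newman lattices.
\emph{Algebra Universalis} 32 (1994), 115--144.

\bibitem{caspard}
N.~Caspard.
The lattice of permutations is bounded.
\emph{Internat. J. Algebra Comput.} 10 (2000), 481--489.

\bibitem{day}
A.~Day.
Characterizations of finite lattices that are bounded-homomorphic
images or sublattices of free lattices.
\emph{Canad. J. Math.} 31 (1979), 69--78.

\bibitem{freese}
R.~Freese, J.~Je\v{z}ek, and J.~B. Nation.
\emph{Free Lattices}.
Math. Surveys Monogr. 42, Amer. Math. Soc., 1995.

\bibitem{gs}
M.~J. Gouveia and L.~Santocanale.
The continuous weak order.
arXiv:1812.02329.

\bibitem{jipsen}
P.~Jipsen and H.~Rose.
\emph{Varieties of Lattices}.
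Lecture Notes in Math. 1533, Springer, 1992.

\bibitem{mck70}
R.~McKenzie.
Equational bases for lattice theories.
\emph{Math. Scand.} 27 (1970), 24--38.

\bibitem{mck72}
R.~McKenzie.
Equational bases and nonmodular lattice varieties.
\emph{Trans. Amer. Math. Soc.} 174 (1972), 1--43.

\bibitem{reading}
N.~Reading.
Cambrian lattices.
\emph{Adv. Math.} 205 (2006), 313--353.

\bibitem{san}
L.~Santocanale.
Congruences of multinomial lattices.
arXiv:math/0510098. Published as: On the join dependency relation in
multinomial lattices. \emph{Order} 24 (2007), 155--179.

\bibitem{sw13}
L.~Santocanale and F.~Wehrung.
Sublattices of associahedra and permutohedra.
\emph{Adv. in Appl. Math.} 51 (2013), 419--445. arXiv:1103.3488.

\bibitem{sw18}
L.~Santocanale and F.~Wehrung.
The equational theory of the weak Bruhat order on finite symmetric
groups.
\emph{J. Eur. Math. Soc.} 20 (2018), 1959--2003.

\end{thebibliography}

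\end{document}
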